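\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemme}[theo]{\sc Lemma}
\newtheorem{propo}[theo]{\sc Proposition}
\newtheorem{cor}[theo]{\sc Corollary}
\newtheorem{hyp}[theo]{\sc Assumption}
\newtheorem{defi}[theo]{\sc Definition}
\theoremstyle{definition}
\newtheorem{nb}[theo]{\sc Remark}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\d{\,\mathrm{d}}
\def\D{\mathscr{D}}
\def\R{\mathbb{R}}
\def\e{\mathcal{E}}
\def\X{\mathfrak{X}}
\def\U{\mathbf{U}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\bP{\mathbf{P}}
\def\B{\mathbf{B}}
\def\tB{\widetilde{\mathbf{B}}}
\def\hB{\widehat{\mathfrak{B}}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\def\G{\mathcal{G}}
\def\J{\mathcal{J}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\one{\mathbf{1}}

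\title{Non-autonomous honesty theory under minimal assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the honesty of perturbed substochastic evolution families in abstract state spaces, assuming only positivity and a mass inequality. The criterion of Arlotti, Lods and Mokhtar-Kharroubi is shown to hold without its closedness and joint measurability hypotheses once the perturbation is replaced by its Lebesgue extension, and to fail otherwise. The criterion obeys a zero--one law and is equivalent to uniqueness for the Duhamel equation. The theory is developed for positive cocycles, which need not come from a family of operators. We also show that the minimal solution may fail to be strongly continuous, and we locate its discontinuities. Applications to the linear Boltzmann and fragmentation equations are given.
\end{abstract}

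\maketitle

\section{Introduction}

Kato \cite{kato} showed that a positive perturbation of a substochastic generator produces a minimal substochastic semigroup, provided it does not create mass. Davies \cite{davies} carried the construction over to trace class operators. The minimal semigroup may lose more mass than the equation predicts, and honesty theory decides when this happens; see \cite{BA,MV} for $L^1$ spaces and \cite{ALM11,wong} for abstract state spaces. The non-autonomous theory is due to Arlotti, Lods and Mokhtar-Kharroubi \cite{ALM}. The purpose of this paper is to remove the auxiliary hypotheses from their main theorem and to sharpen its conclusion.

\smallskip

We first fix the setting. Throughout, $\e\neq\{0\}$ is an \emph{abstract state space}: a real Banach space ordered by a closed generating cone $\e_+$ on which the norm is additive. We denote by $\Phi\in\e^\star$ the functional with $\Phi u=\|u\|$ for $u\in\e_+$. Bounded increasing nets in $\e_+$ converge, since $\|v-u\|=\Phi v-\Phi u$ when $u\leq v$. There is $\gamma>0$ such that every $u$ is a difference of two elements of $\e_+$ of norm at most $\gamma\|u\|$ (see \cite{ALM11}). Thus a bounded operator $F$ on $\e$ satisfies
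\[
|F|\leq\|F\|\leq2\gamma|F|,\qquad\text{where }|F|=\sup\{\|Fu\|\,;\,u\in\e_+,\ \|u\|\leq1\}.
\]
Let $\Delta=\{(t,s)\,;\,0\leq s\leq t\}$. A \emph{propagator} is a family of bounded operators $\bP(t,s)$, $(t,s)\in\Delta$, with $\bP(s,s)=\mathbf I$ and $\bP(t,r)\bP(r,s)=\bP(t,s)$. It is \emph{substochastic} if $\bP(t,s)\geq0$ and $|\bP(t,s)|\leq1$. It is an \emph{evolution family} if it is strongly continuous on $\Delta$. A substochastic evolution family $\U$ is fixed once and for all, and
\[
\ell(t,s)=\Phi-\Phi\U(t,s)
\]
denotes the mass that it loses. The standing hypothesis of \cite{ALM} is the following.

\begin{hyp}\label{hypB}
$(\B(t))_{t\geq0}$ is a family of linear operators in $\e$, and $\B(t)$ maps $\D(\B(t))\cap\e_+$ into $\e_+$. For all $s\geq0$ and $u\in\e$, the function $t\mapsto\B(t)\U(t,s)u$ is defined almost everywhere on $(s,\infty)$ and is measurable. Finally,
\[
\int_s^t\|\B(r)\U(r,s)u\|\d r\leq\ell(t,s)u,\qquad(t,s)\in\Delta,\ u\in\e_+.
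\]
\end{hyp}

One then considers the Duhamel equation
\begin{equation}\label{duhB}
\bP(t,s)u=\U(t,s)u+\int_s^t\bP(t,r)\B(r)\U(r,s)u\d r.
\end{equation}
For a \emph{solution} we require that $\bP(t,\cdot)$ be bounded on $[0,t]$ for each $t$ and that the integrand be measurable. The minimal solution is the Dyson--Phillips series $\V=\sum_n\V_n$, where
\begin{equation}\label{DP}
\V_0=\U,\qquad\V_{n+1}(t,s)u=\int_s^t\V_n(t,r)\B(r)\U(r,s)u\d r.
\end{equation}
On the abstract state space $\X=L^1(\R_+,\e)$, set
\[
[\T(\tau)f](t)=\one_{\{t\geq\tau\}}\V(t,t-\tau)f(t-\tau),
\]
and define $\T_0$ from $\U$ in the same way. Let $\G$ and $\Z$ be the generators of $\T$ and $\T_0$, and let $\hB=\G-\Z$ on $\D(\Z)$. In \cite{ALM}, $\V$ is called honest if $\T$ is honest as the Kato semigroup of the pair $(\Z,\hB)$, that is, if $\G=\overline{\Z+\hB}$. The main result \cite[Theorem 4.19]{ALM} says that this is equivalent to
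\begin{equation}\label{old}
\lim_{n\to\infty}\int_s^t\|\B(r)\V_n(r,s)u\|\d r=0,\qquad(t,s)\in\Delta,\ u\in\e_+.
\end{equation}
It relies on three further hypotheses. Two of them \cite[Assumptions 3.1 and 4.10]{ALM} require the joint measurability of $\B(t)\U(t,s)f(s)$ and of $\B(t)\U(t,s)f(s,r)$ for all integrable $f$; the first is used already to construct $\hB$. The third \cite[Assumption 4.1]{ALM} is:
\begin{enumerate}
\item[(C)] if $u_j\in\D(\B(t))\cap\e_+$ increases to $u$ and $\sup_j\|\B(t)u_j\|<\infty$, then $u\in\D(\B(t))$ and $\B(t)u_j\to\B(t)u$.
\end{enumerate}
We dispense with all three. Define
\begin{equation}\label{leb}
\tB(t)x=\lim_{h\to0^+}\frac1h\int_t^{t+h}\B(r)\U(r,t)x\d r
\end{equation}
for those $x\in\e$ for which the limit exists. In control theory this operator is called the \emph{Lebesgue extension} \cite{weiss,schn}, although it need not extend $\B(t)$. Our main result is the following.

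\begin{theo}\label{main}
Let Assumption \ref{hypB} hold. Then $\D(\Z)\subset\D(\G)$ and $\T$ is the Kato semigroup of $(\Z,\hB)$. For $u\in\e_+$, $s\geq0$ and $n\geq0$, one has $\V_n(r,s)u\in\D(\tB(r))$ for almost every $r\geq s$, and the limit
\begin{equation}\label{defect}
\fd(t,s)u=\lim_{n\to\infty}\int_s^t\|\tB(r)\V_n(r,s)u\|\d r
\end{equation}
exists. The following are equivalent.
\begin{enumerate}
\item $\T$ is honest, i.e. $\G=\overline{\Z+\hB}$.
\item $\fd(t,s)u=0$ for all $(t,s)\in\Delta$ and $u\in\e_+$.
\item Every point of $\R_+$ has a neighbourhood $I$ in $\R_+$ for which there is $\theta<1$ with $\fd(t,s)u\leq\theta\|u\|$ for all $s\leq t$ in $I$ and $u\in\e_+$.
\item For all $(t,s)\in\Delta$ and $u\in\e_+$, the sequence $(\tB(\cdot)\V_n(\cdot,s)u)_n$ has a weakly convergent subsequence in $L^1((s,t),\e)$.
\item For each $t$, zero is the only weak-$\star$ continuous $h:[0,t]\to\e^\star$ such that $h(s)u=\int_s^th(r)\B(r)\U(r,s)u\d r$ for all $s\leq t$ and $u\in\e$.
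\item $\V$ is the only solution of \eqref{duhB}.
\item $\V$ is the only substochastic propagator that solves \eqref{duhB}.
\end{enumerate}
These conditions imply that $\V$ is an evolution family. If {\rm(C)} holds, $\tB$ may be replaced by $\B$ throughout.
\end{theo}

The theorem is sharp in two respects (Section \ref{sec:ex}). Without (C), condition \eqref{old} is not necessary for honesty, even if its integrands are defined and both measurability hypotheses hold. In (3), the bound with $\theta=1$ is always true, and $\theta$ cannot be allowed to depend on $(t,s)$.

The assertion about continuity also has content. It is stated in \cite[Theorem 2.1]{ALM} that $\V$ is always an evolution family, but the proof given there yields only right continuity in $t$. We give an example in which \emph{no} evolution family solves \eqref{duhB}. In general, the discontinuities of $\V(\cdot,s)u$ are exactly the jumps of $\fd(\cdot,s)u$.

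\smallskip

Assumption \ref{hypB} is itself more than the theory needs. Only the first order term of the series matters, and we work under the following hypothesis.

\begin{hyp}\label{hypW}
$(\W(t,s))_{(t,s)\in\Delta}$ is a family of positive bounded operators such that, for $s\leq r\leq t$,
\begin{equation}\label{cocycle}
\W(t,s)=\U(t,r)\W(r,s)+\W(t,r)\U(r,s),\qquad\Phi\W(t,s)\leq\ell(t,s).
\end{equation}
\end{hyp}

We call $\W$ a \emph{positive cocycle}. This hypothesis covers Assumption \ref{hypB}, Kato's theorem, and perturbations that act through the boundary. It is necessary as well as sufficient for the existence of a substochastic Dyson--Phillips expansion (Remark \ref{scope}). In Section \ref{sec:gen} we construct $\V$ from $\W$ by Riemann sums that increase under refinement, so that no question of measurability arises. Section \ref{sec:semi} returns to Assumption \ref{hypB} and to the semigroup $\T$. In Section \ref{sec:crit} we characterize honesty for arbitrary cocycles, trajectory by trajectory, and deduce Theorem \ref{main}. Section \ref{sec:app} gives a necessary and sufficient Lyapunov condition for the linear Boltzmann equation and weakens the hypothesis used in \cite{ALM} for the fragmentation equation.

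\smallskip

Several ideas come from earlier work. Perturbation by Stieltjes integrals instead of generators was developed by Diekmann, Gyllenberg and Thieme \cite{DGT}, and excessive maps were used by Holevo \cite{holevo} to perturb dynamical semigroups. Evolution semigroups are applied to Miyadera perturbations in \cite{RRSV}. An honesty theory for autonomous boundary perturbations of transport equations is given in \cite{AL}. The autonomous counterparts of (4), (5) and (7) are in \cite{ALM11} and in the paper of Wong \cite{wong}, which extends results of Reuter \cite{reuter}. Like Wong, we obtain non-uniqueness by Doob's device \cite{doob} of returning the lost mass to a fixed state. For time-dependent jump processes, the minimal solution goes back to Feller \cite{feller} (see also \cite{FMS}), and Zhang \cite{zhang} gives an adjoint criterion and drift conditions. Zero--one laws for explosion probabilities are classical for Markov processes.

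\section{Perturbation of substochastic evolution families by positive cocycles}\label{sec:gen}

Assumption \ref{hypW} is in force in this section.

\subsection{Integration against the cocycle}

Let $\mathcal Y$ be $\e$ or $\R$, and let $F:[0,t]\to\mathscr B(\e,\mathcal Y)$ be bounded. To a partition $\pi=\{s=t_0<\dots<t_m=t\}$ we associate
\[
S_\pi F=\sum_{i=1}^mF(t_i)\W(t_i,t_{i-1})\U(t_{i-1},s).
\]
By \eqref{cocycle} and a telescoping sum,
\begin{equation}\label{tele}
\sum_i\|\W(t_i,t_{i-1})\U(t_{i-1},s)u\|\leq\ell(t,s)u,\qquad u\in\e_+.
\end{equation}

\begin{defi}
We write $\K_tF(s)$ for the strong limit of $S_\pi F$ along the partitions of $[s,t]$, directed by refinement, and set $\K_tF(t)=0$. We say that $\K_tF$ exists if this limit exists for every $s<t$. For $r\leq t$, $\K_rF$ refers to the restriction of $F$ to $[0,r]$. The bounded function $F$ is \emph{excessive} if
\[
0\leq F(r)\U(r,s)\leq F(s),\qquad0\leq s\leq r\leq t.
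\]
\end{defi}

\begin{lemme}\label{lemK}
Let $c=\sup_{[0,t]}|F|$, $u\in\e_+$ and $s\leq r\leq t$.
\begin{enumerate}
\item If $F$ is excessive, then $S_\pi F$ increases under refinement, $\K_tF$ exists and is excessive, and
\begin{equation}\label{split}
\K_tF(s)=\K_rF(s)+\K_tF(r)\U(r,s).
\end{equation}
\item If $F=\sum_jF_j$ strongly and each $F_j$ is excessive, then $\K_tF=\sum_j\K_tF_j$.
\item If $\K_tF$ exists, then $\|\K_tF(s)u\|\leq c\,\ell(t,s)u$ and
\[
\|\K_tF(s)u-\K_tF(r)u\|\leq c(1+2\gamma)\|\U(r,s)u-u\|.
\]
In particular, $\K_tF$ is strongly continuous.
\item Suppose that $\K_tF$ exists and that $\|F(\cdot)x\|\leq h(\cdot)x$ for all $x\in\e_+$, where $h:[0,t]\to\e^\star$ is excessive. Then $\|\K_tF(s)u\|\leq\K_th(s)u$.
\end{enumerate}
\end{lemme}

\begin{proof}
(1) For $a<b<d$, the cocycle identity and excessivity give
\[
F(d)\W(d,a)\leq F(b)\W(b,a)+F(d)\W(d,b)\U(b,a).
\]
Hence the net $(S_\pi Fu)$ increases. It is bounded by \eqref{tele}, so it converges. Partitions containing $r$ give \eqref{split}, which shows that $\K_tF$ is excessive.

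(2) We have $\K_tF\geq\sum_{j\leq N}\K_tF_j$ for every $N$, while $S_\pi F=\sum_jS_\pi F_j\leq\sum_j\K_tF_j$.

(3) The first bound follows from \eqref{tele}. Using partitions containing $r$, we get in the same way
\[
\|\K_tF(s)u-\K_tF(r)\U(r,s)u\|\leq c\,\ell(r,s)u\leq c\|\U(r,s)u-u\|.
\]
Since $\|\K_tF(r)\|\leq2\gamma c$, the second bound follows.

(4) Pass to the limit in $\|S_\pi Fu\|\leq S_\pi hu$.
\end{proof}

\subsection{The Dyson--Phillips series and the mass balance}

The function $\U(t,\cdot)$ and the constant function $\Phi$ are excessive. For $n\geq0$ we define
\[
\V_n(t,\cdot)=\K_t^n\U(t,\cdot),\qquad\fb_n(t,\cdot)=\K_t^{n+1}\Phi,
\]
and we put $\fb_{-1}=\Phi$. The cocycle identity gives $\V_1=\W$. The functional $\fa_0=\ell-\fb_0$ is positive by Lemma \ref{lemK}(3). By \eqref{split} and the definition of $\ell$,
\begin{equation}\label{azero}
\fa_0(t,s)=\fa_0(r,s)+\fa_0(t,r)\U(r,s).
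\end{equation}
Thus $\fa_0(t,\cdot)$ is excessive, and we set $\fa_n(t,\cdot)=\K_t^n\fa_0(t,\cdot)$. In kinetic language, $\fa_n(t,s)u$ is the mass absorbed after exactly $n$ collisions, and $\fb_n(t,s)u$ is the mass that undergoes at least $n+1$ collisions.

\begin{propo}\label{propalg}
For $s\leq r\leq t$ and $n\geq0$, one has $\fa_n(r,s)\leq\fa_n(t,s)$ and
\begin{align}
\fb_{n-1}(t,s)&=\Phi\V_n(t,s)+\fa_n(t,s)+\fb_n(t,s),\label{step}\\
\V_n(t,s)&=\sum_{k=0}^n\V_k(t,r)\V_{n-k}(r,s),\label{conv}\\
\fb_n(t,s)&=\fb_n(r,s)+\sum_{k=0}^n\fb_k(t,r)\V_{n-k}(r,s).\label{convb}
\end{align}
\end{propo}

\begin{proof}
The monotonicity of $\fa_n$ follows by induction from \eqref{azero} and \eqref{split}. For $n=0$, \eqref{step} is the definition of $\fa_0$; applying $\K_t^n$ gives the general case. Next, every excessive $F$ satisfies
\[
\K_t^nF(s)=\K_r^nF(s)+\sum_{k=1}^n\K_t^kF(r)\V_{n-k}(r,s),\qquad s\in[0,r].
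\]
This is trivial for $n=0$. To pass from $n$ to $n+1$, apply $\K_r$ to both sides and use \eqref{split} for the function $\K_t^nF$. The choices $F=\U(t,\cdot)$ and $F=\Phi$ give \eqref{conv} and \eqref{convb}.
\end{proof}

The next statement, proved in Appendix \ref{app}, exhibits $\fb_n$ as the substitute for the integral in \eqref{old}.

\begin{propo}\label{proptech}
The families $\V_n$ and $\fb_n$ are strongly continuous on $\Delta$, and
\begin{equation}\label{forward}
\fb_n(t,s)u=\sup_\pi\sum_i\|\W(t_i,t_{i-1})\V_n(t_{i-1},s)u\|,\qquad u\in\e_+,\ n\geq0,
\end{equation}
where $\pi$ runs over the partitions of $[s,t]$.
\end{propo}

By \eqref{step}, the strong limits
\[
\V=\sum_{n\geq0}\V_n,\qquad\fa=\sum_{n\geq0}\fa_n,\qquad\fd=\lim_{n\to\infty}\fb_n
\]
exist, the last one being decreasing, and
\begin{equation}\label{balance}
\|\V(t,s)u\|=\|u\|-\fa(t,s)u-\fd(t,s)u,\qquad u\in\e_+.
\end{equation}
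We call $\fd$ the \emph{defect}. The Duhamel equation now reads
\begin{equation}\label{duh}
\bP(t,\cdot)=\U(t,\cdot)+\K_t\bP(t,\cdot),\qquad t\geq0,
\end{equation}
where $\bP(t,\cdot)$ is required to be bounded and $\K_t\bP(t,\cdot)$ to exist.

\begin{theo}\label{gen}
Under Assumption \ref{hypW} the following hold.
\begin{enumerate}
\item $\V$ is a substochastic propagator. It is the smallest positive solution of \eqref{duh}, and the smallest propagator that dominates $\U+\W$.
\item For $s\leq r\leq t$,
\begin{equation}\label{harm}
\K_t\fd(t,\cdot)=\fd(t,\cdot),\qquad\fd(t,s)=\fd(r,s)+\fd(t,r)\V(r,s).
\end{equation}
\item For $u\in\e_+$, both $\V(t,s)u$ and $\fd(t,s)u$ are continuous in $s$ and right continuous in $t$. The functions $\V(\cdot,s)u$ and $\fd(\cdot,s)u$ have the same points of continuity. Moreover, $\V$ is an evolution family if and only if all the functions $\fd(\cdot,s)u$ are continuous.
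\end{enumerate}
\end{theo}

\begin{proof}
(1) By \eqref{conv} and \eqref{balance}, $\V$ is a substochastic propagator. It solves \eqref{duh} by Lemma \ref{lemK}(2). A positive solution dominates $\sum_{k\leq n}\V_k$ for every $n$, by induction. If a propagator $\bP$ dominates $\U+\W$, then
\[
\bP(t,t_{i-1})\geq\bP(t,t_i)\U(t_i,t_{i-1})+\bP(t,t_i)\W(t_i,t_{i-1}).
\]
Multiplying on the right by $\U(t_{i-1},s)$ and summing gives $\bP(t,s)\geq\U(t,s)+S_\pi\bP(t,\cdot)$. The same induction then applies.

(2) By \eqref{step}, we have $\Phi=\sum_{k\geq0}(\Phi\V_k+\fa_k)+\fd$ and $\fb_0=\sum_{k\geq1}(\Phi\V_k+\fa_k)+\fd$. All terms are excessive. Apply $\K_t$ to the first identity, using Lemma \ref{lemK}(2), and compare with the second. This gives $\K_t\fd(t,\cdot)=\fd(t,\cdot)$. The other identity follows from \eqref{convb} by dominated convergence, since $\sum_k\|\V_k(r,s)u\|<\infty$.

(3) Let $\bP\geq\U$ be any substochastic propagator. For $u\in\e_+$ we have $\|\bP(t,s)u-\U(t,s)u\|\leq\ell(t,s)u$, whence
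\begin{equation}\label{diag}
\|\bP(t,s)u-u\|\leq2\|\U(t,s)u-u\|.
\end{equation}
Together with the propagator identity, this shows that $\bP(t,s)u$ is right continuous in $t$, continuous in $s$ uniformly in $t$, and jointly continuous at the points of the diagonal. So $\bP$ is an evolution family as soon as all the functions $\bP(\cdot,s)u$ are continuous. This applies to $\V$. The continuity of $\fd$ in $s$ follows from \eqref{harm} and Lemma \ref{lemK}(3).

Each $\fa_n(\cdot,s)u$ is nondecreasing, and it is continuous by \eqref{step} and Proposition \ref{proptech}. The series defining $\fa(\cdot,s)u$ therefore converges locally uniformly to a continuous function. By \eqref{balance}, $\fd(\cdot,s)u$ and $\|\V(\cdot,s)u\|$ have the same points of continuity, and $\fd(\cdot,s)u$ is right continuous. Finally, let $\|\V(\cdot,s)u\|$ be continuous at $t_0$, and let $\varepsilon>0$. The function
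\[
t\mapsto\Big\|\V(t,s)u-\sum_{k\leq N}\V_k(t,s)u\Big\|=\|\V(t,s)u\|-\sum_{k\leq N}\|\V_k(t,s)u\|
\]
is continuous at $t_0$. For large $N$ it is less than $\varepsilon$ at $t_0$, hence near $t_0$. As the finite sum is continuous, $\V(\cdot,s)u$ is continuous at $t_0$.
\end{proof}

\begin{nb}\label{scope}
(a) Assumption \ref{hypW} cannot be weakened. Suppose that some positive operators $\V_n$ satisfy $\V_0=\U$ and \eqref{conv}, and have a substochastic sum. Then $\W=\V_1$ satisfies \eqref{cocycle}.

(b) In particular, the first order term in Kato's theorem is a positive cocycle \cite[Remark 2.4]{ALM11}. The computation in Lemma \ref{lemB} below, for $u$ in the domain of the unperturbed generator, shows that $\V$ is then Kato's semigroup.

(c) Here is the simplest boundary perturbation. On $L^1(0,1)$, with functions extended by zero, let
\[
\U(t,s)u(x)=u(x-t+s),\qquad\W(t,s)u(x)=u(x+1-t+s).
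\]
Then \eqref{cocycle} holds, but $\W$ is not the first order term of any family $\B(t)$. Otherwise, for almost every $r$, $\B(r)\U(r,s)u$ would be the limit of $h^{-1}\W(r+h,r)\U(r,s)u$. This function is supported in $[0,h]$, so the limit would vanish, and so would $\W$.
\end{nb}

\section{The semigroup approach}\label{sec:semi}

In this section we suppose that Assumption \ref{hypB} holds.

\subsection{The cocycle associated with $\B(t)$}

Define $C_s:\e\to\X$ by $C_su=\one_{(s,\infty)}\B(\cdot)\U(\cdot,s)u$. This operator is positive, $|C_s|\leq1$, and
\begin{equation}\label{Cs}
C_r\U(r,s)u=\one_{(r,\infty)}C_su,\qquad s\leq r.
\end{equation}
Hence $\|C_su-C_ru\|_\X\leq\ell(r,s)u+2\gamma\|\U(r,s)u-u\|$ for $u\in\e_+$, and $s\mapsto C_s$ is strongly continuous. This observation will replace the measurability hypotheses of \cite{ALM}.

\begin{lemme}\label{lemB}
The operators $\W(t,s)u=\int_s^t\U(t,r)(C_su)(r)\d r$ satisfy Assumption \ref{hypW}. For every strongly continuous $F:[0,t]\to\mathscr B(\e,\mathcal Y)$,
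\begin{equation}\label{KB}
\K_tF(s)u=\int_s^tF(r)\B(r)\U(r,s)u\d r.
\end{equation}
The $\V_n$ of Section \ref{sec:gen} are those of \eqref{DP}, and \eqref{duhB} and \eqref{duh} have the same solutions.
\end{lemme}

\begin{proof}
The cocycle identity follows from \eqref{Cs}, and the inequality in \eqref{cocycle} from Assumption \ref{hypB}. Put $r^+=t_i$ for $r\in(t_{i-1},t_i]$. Then
\[
S_\pi Fu=\int_s^tF(r^+)\U(r^+,r)(C_su)(r)\d r.
\]
Dominated convergence gives \eqref{KB} as the mesh tends to zero. By Lemma \ref{lemK}(3), the $\V_n$ and all solutions of \eqref{duh} are strongly continuous in $s$. So are all solutions of \eqref{duhB}, by the continuity of $s\mapsto C_s$. The last two assertions now follow from \eqref{KB}.
\end{proof}

For $\lambda\geq0$ and $f\in\X$, we can define a Bochner integral \emph{with values in $\X$}:
\[
K_\lambda f=\int_0^\infty e^{-\lambda(\,\cdot\,-s)}C_sf(s)\d s.
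\]
The operator $K_\lambda$ is positive and $|K_\lambda|\leq1$. Let $F$ be excessive and strongly continuous on $[0,t]$. The bounded operator $g\mapsto\int_0^te^{\lambda r}F(r)g(r)\d r$ commutes with the Bochner integral. Using \eqref{KB} and iterating, we obtain
\begin{equation}\label{dual}
\int_0^te^{\lambda r}F(r)(K_\lambda^nf)(r)\d r=\int_0^te^{\lambda s}\K_t^nF(s)f(s)\d s.
\end{equation}

\subsection{Interpretation of $\fb_n$ through the Lebesgue extension}

\begin{lemme}\label{lemleb}
Let $f\in\X_+$ and $x(t)=\int_0^t\U(t,r)f(r)\d r$. For almost every $t$:
\begin{enumerate}
\item $x(t)\in\D(\tB(t))$ and $\tB(t)x(t)=(K_0f)(t)$;
\item if $x(t)\in\D(\B(t))$, then $\B(t)x(t)\geq(K_0f)(t)$;
\item if {\rm(C)} holds, then $x(t)\in\D(\B(t))$ and $\B(t)x(t)=(K_0f)(t)$.
\end{enumerate}
\end{lemme}

\begin{proof}
By \eqref{Cs}, $C_ax(a)=\one_{(a,\infty)}K_0(\one_{[0,a]}f)$ for every $a\geq0$. On $(a,\infty)$ we thus have $K_0f-C_ax(a)=K_0(\one_{(a,\infty)}f)\geq0$. Formula \eqref{dual} with $F=\Phi$ gives, for $b>a$,
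\begin{equation}\label{err}
\int_a^b\|(K_0f)(r)-(C_ax(a))(r)\|\d r\leq\int_a^b\ell(b,r)f(r)\d r.
\end{equation}
Let $t$ be a Lebesgue point of both $f$ and $K_0f$, and take $a=t$, $b=t+h$. The right-hand side of \eqref{err} is $o(h)$, because
\[
\ell(b,r)f(r)\leq2\gamma\|f(r)-f(t)\|+\ell(b,r)f(t)
\]
and $\U$ is strongly continuous. Hence the average of $C_tx(t)$ over $(t,t+h)$ tends to $(K_0f)(t)$. This is (1).

Now let $(a_j(t),b_j(t)]$ be the dyadic interval of length $2^{-j}$ containing $t>0$. The vectors
\[
y_j(t)=\U(t,a_j(t))x(a_j(t))=\int_0^{a_j(t)}\U(t,r)f(r)\d r
\]
increase to $x(t)$. There are countably many dyadic points, so for almost every $t$ all the $y_j(t)$ belong to $\D(\B(t))$. For such $t$, $\B(t)y_j(t)$ increases with $j$. Summing \eqref{err} over the dyadic intervals, we find
\[
\int_0^\infty\|(K_0f)(t)-\B(t)y_j(t)\|\d t\leq\int_0^\infty\ell(b_j(r),r)f(r)\d r,
\]
which tends to zero by dominated convergence. Therefore $\B(t)y_j(t)$ increases to $(K_0f)(t)$ for almost every $t$. Positivity of $\B(t)$ gives (2), and (C) gives (3).
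\end{proof}

\begin{propo}\label{propleb}
Let $s\geq0$, $u\in\e_+$ and $n\geq0$. The function $g_n=\tB(\cdot)\V_n(\cdot,s)u$ is defined almost everywhere on $(s,\infty)$, is positive and integrable, and
\begin{equation}\label{gn}
\fb_n(t,s)u=\int_s^t\|g_n(r)\|\d r,\qquad\V_{n+1}(t,s)u=\int_s^t\U(t,r)g_n(r)\d r.
\end{equation}
One has $\B(r)\V_n(r,s)u\geq g_n(r)$ for almost every $r$ at which the left-hand side is defined. Under {\rm(C)}, it is defined and equal to $g_n(r)$ almost everywhere.
\end{propo}

\begin{proof}
Put $f_n=K_0^nC_su\in\X_+$, which vanishes on $(0,s)$. Formulas \eqref{dual} and \eqref{KB}, with $F=\Phi$ and $F=\U(t,\cdot)$, give \eqref{gn} with $f_n$ in place of $g_n$. By \eqref{Cs}, $g_0=f_0$ at the Lebesgue points of $C_su$ in $(s,\infty)$. For $n\geq1$, apply Lemma \ref{lemleb} to $f=f_{n-1}$, for which $x(t)=\V_n(t,s)u$ when $t\geq s$.
\end{proof}

In particular, the two definitions of $\fd$ agree, and \eqref{old} implies $\fd=0$ whenever it makes sense.

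\subsection{The evolution semigroup}

We use the following results of \cite[Theorem 2.1 and Sections 3--4]{ALM11}. Let $\mathcal A$ generate a substochastic $C_0$-semigroup on an abstract state space with mass functional $\Psi$. Let $\mathcal B$ be a positive operator on $\D(\mathcal A)$ such that $\Psi(\mathcal A+\mathcal B)f\leq0$ for all positive $f\in\D(\mathcal A)$. Then an extension of $\mathcal A+\mathcal B$ generates a substochastic semigroup, the \emph{Kato semigroup}, whose resolvent is
\[
\sum_{n\geq0}(\lambda-\mathcal A)^{-1}[\mathcal B(\lambda-\mathcal A)^{-1}]^n,\qquad\lambda>0.
\]
Its trajectory from $f\geq0$ is honest if and only if $[\mathcal B(\lambda-\mathcal A)^{-1}]^nf\to0$. All trajectories are honest if and only if the generator is $\overline{\mathcal A+\mathcal B}$.

\begin{theo}\label{semi}
$\T$ is a $C_0$-semigroup, $\D(\Z)\subset\D(\G)$, and $\T$ is the Kato semigroup of $(\Z,\hB)$. Its trajectory from $f\in\X_+$ is honest if and only if $\fd(\cdot,s)f(s)$ vanishes identically for almost every $s$. The semigroup $\T$ is honest if and only if $\fd=0$ everywhere on $\Delta$.
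\end{theo}

\begin{proof}
Since $\V$ is a sum of strongly continuous families, $(t,s)\mapsto\V(t,s)f(s)$ is measurable. So $\T$ is a well-defined substochastic semigroup. It dominates the $C_0$-semigroup $\T_0$, and the argument for \eqref{diag} shows that it is strongly continuous. By Fubini's theorem,
\[
[(\lambda-\G)^{-1}f](t)=\int_0^te^{-\lambda(t-s)}\V(t,s)f(s)\d s,\qquad\lambda>0,
\]
and likewise for $\Z$ and $\U$. Summing \eqref{dual} over $n$ with $F=\U(t,\cdot)$ yields
\begin{equation}\label{res}
(\lambda-\G)^{-1}f=\sum_{n\geq0}(\lambda-\Z)^{-1}K_\lambda^nf.
\end{equation}
Consequently $(\lambda-\G)^{-1}(\mathbf I-K_\lambda)=(\lambda-\Z)^{-1}$. This means that $\D(\Z)\subset\D(\G)$ and $\hB(\lambda-\Z)^{-1}=K_\lambda$. Let $f\in\D(\Z)\cap\X_+$. Differentiating $\T(\tau)f\geq\T_0(\tau)f$ and $\|\T(\tau)f\|\leq\|f\|$ at $\tau=0$ gives $\hB f\geq0$ and $\Psi(\Z+\hB)f\leq0$. Thus \eqref{res} identifies $\T$ as the Kato semigroup.

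Next, take $F=\Phi$ and $f\in\X_+$ in \eqref{dual}, multiply by $\lambda e^{-\lambda t}$ and integrate in $t$. We get
\[
\|K_\lambda^{n+1}f\|_\X=\lambda\iint_\Delta e^{-\lambda(t-s)}\fb_n(t,s)f(s)\d s\d t.
\]
As $n\to\infty$, this converges to the same integral with $\fd$ in place of $\fb_n$. Since $\fd$ is nondecreasing in $t$, the assertion about trajectories follows. In particular, $\fd=0$ implies that $\T$ is honest. Conversely, if $\T$ is honest, take $f(s)=e^{-s}u$ with $u\in\e_+$. For each $t$ we obtain $\fd(t,s)u=0$ for almost every $s\leq t$, hence for every $s\leq t$ by Theorem \ref{gen}(3).
\end{proof}

\section{Criteria for the honesty of $\V$}\label{sec:crit}

We return to Assumption \ref{hypW}.

\begin{defi}\label{defhon}
Let $s\geq0$ and $u\in\e_+$. The trajectory $\V(\cdot,s)u$ is \emph{honest} if $\|\V(t,s)u\|=\|u\|-\fa(t,s)u$ for all $t\geq s$. The propagator $\V$ is honest if all these trajectories are.
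\end{defi}

Under Assumption \ref{hypB}, this agrees with the definition of \cite{ALM}, by \eqref{balance} and Theorem \ref{semi}. In the formally conservative case $\fb_0=\ell$, we have $\fa=0$, and honesty means conservation of mass.

\subsection{The homogeneous equation and the zero--one law}

\begin{propo}\label{propmax}
Let $F:[0,t]\to\mathscr B(\e,\mathcal Y)$ be bounded with $\K_tF=F$. Then
\begin{equation}\label{max}
\|F(s)u\|\leq\Big(\sup_{[s,t]}|F|\Big)\fd(t,s)u,\qquad s\leq t,\ u\in\e_+.
\end{equation}
Moreover, for all $a\leq t$, the number $\sup_{a\leq s\leq t}|\fd(t,s)|$ is either $0$ or $1$.
\end{propo}

\begin{proof}
The values of $\K_tF$ on $[s,t]$ depend only on those of $F$ on $[s,t]$, so we may work on this interval. There $\|F(\cdot)x\|\leq c\,\Phi x$ for $x\in\e_+$, with $c=\sup_{[s,t]}|F|$. Repeated use of Lemma \ref{lemK}(4) gives $\|F(\cdot)x\|\leq c\,\fb_n(t,\cdot)x$ for all $n$, which proves \eqref{max}. Let $\theta\in[0,1]$ be the supremum in the second statement. By \eqref{harm} we may take $F=\fd(t,\cdot)$ in \eqref{max}, and we obtain $\theta\leq\theta^2$.
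\end{proof}

\subsection{Non-minimal solutions}

\begin{propo}\label{propdoob}
There are substochastic propagators $\bP_\alpha\geq\V$, $\alpha\in[0,1]$, which solve \eqref{duh} and have the following properties.
\begin{enumerate}
\item If $u\in\e_+$ and $\fd(T,s)u>0$, then for some $t\in(s,T]$ the vectors $\bP_\alpha(t,s)u$ are pairwise distinct.
\item If $\V$ is an evolution family, so is every $\bP_\alpha$.
\end{enumerate}
\end{propo}

\begin{proof}
For $u\in\e_+$, let $m_{s,u}$ be the measure carried by $(s,\infty)$ with $m_{s,u}((s,t])=\fd(t,s)u$. It exists by Theorem \ref{gen}, and we extend it linearly in $u$. By \eqref{harm},
\begin{equation}\label{mcons}
m_{r,\V(r,s)u}=\one_{(r,\infty)}m_{s,u},\qquad s\leq r.
\end{equation}
For $y:[0,t]\to\e$, put $(L_ty)(s)u=\int_{(s,t]}y\d m_{s,u}$, so that $|(L_ty)(s)|\leq\sup\|y\|$.

\smallskip\noindent\emph{Step 1: $\K_tL_ty=L_ty$ for continuous $y$.}
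Suppose first that $y=\one_{[0,b]}v$ with $b\leq t$ and $v\in\e$. Then $(L_ty)(s)u$ equals $(\fd(b,s)u)v$ for $s\leq b$ and vanishes for $s\geq b$. The identity follows from \eqref{harm} by using partitions that contain $b$. A continuous $y$ is a uniform limit of linear combinations of such functions. Since $|S_\pi F|\leq\sup|F|$ for every $\pi$, the identity passes to the limit. In particular, $L_ty$ is strongly continuous by Lemma \ref{lemK}(3).

\smallskip\noindent\emph{Step 2: a Volterra equation.}
Fix $z\in\e_+$ with $\|z\|=1$, and define $Q_t$ on $C([0,t],\e)$ by $Q_ty=(L_ty)(\cdot)z$. Given $T$, choose $h>0$ such that $\|\U(r,s)z\|\geq1/2$ whenever $s\leq T$ and $0\leq r-s\leq h$. Then $m_{s,z}((s,s+h])\leq1/2$ for $s\leq T$, and $m_{s,z}$ has total mass at most $1$. Choose $\omega$ with $e^{-\omega h}\leq1/4$. For $t\leq T$ and the norm $\sup_se^{-\omega(t-s)}\|y(s)\|$, the operator $Q_t$ has norm at most
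\[
\sup_{s\leq T}\int e^{-\omega(r-s)}\d m_{s,z}(r)\leq\frac34.
\]
Hence the equation $x_t=\V(t,\cdot)z+\alpha Q_tx_t$ has the unique continuous solution
\begin{equation}\label{neumann}
x_t=\sum_{j\geq0}\alpha^jQ_t^j[\V(t,\cdot)z].
\end{equation}
It is positive and increases with $\alpha$. Since $\|\V(t,s)z\|+\fd(t,s)z\leq1$, induction on the partial sums gives $\|x_t(s)\|\leq1$. We set
\[
\bP_\alpha(t,s)=\V(t,s)+\alpha(L_tx_t)(s).
\]
This operator is positive, $|\bP_\alpha(t,s)|\leq1$ by \eqref{balance}, and $\bP_\alpha(t,s)z=x_t(s)$. By Step 1, $\bP_\alpha$ solves \eqref{duh}.

\smallskip\noindent\emph{Step 3: the propagator identity.}
Fix $r\leq t$ and put $y=\bP_\alpha(t,r)x_r-x_t$ on $[0,r]$. By \eqref{mcons},
\[
\bP_\alpha(t,r)\V(r,s)u=\V(t,s)u+\alpha\int_{(r,t]}x_t\d m_{s,u}.
\]
Therefore
\[
\bP_\alpha(t,r)\bP_\alpha(r,s)u-\bP_\alpha(t,s)u=\alpha(L_ry)(s)u.
\]
For $u=z$ this reads $y=\alpha Q_ry$. Hence $y=0$, and the left-hand side vanishes for all $u$.

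\smallskip\noindent\emph{Step 4: proof of (1) and (2).}
If $\fd(T,s)u>0$, there is $t\in(s,T]$ with $m_{s,u}((t-h,t])>0$. Since $x_t\geq\U(t,\cdot)z$ and $x_t$ increases with $\alpha$, we get for $\alpha<\beta$
\[
\|\bP_\beta(t,s)u\|-\|\bP_\alpha(t,s)u\|\geq\frac{\beta-\alpha}{2}\,m_{s,u}((t-h,t])>0.
\]
If $\V$ is an evolution family, the measures $m_{s,u}$ have no atoms, by Theorem \ref{gen}(3). By induction and dominated convergence, each term of \eqref{neumann}, evaluated at a fixed $s$, is continuous in $t\geq s$. The series converges uniformly for $t\leq T$, so $x_t(s)$ is continuous in $t$. Dominated convergence now shows that $\bP_\alpha(\cdot,s)u$ is continuous, and the observation following \eqref{diag} completes the proof.
\end{proof}

\subsection{Characterization of honesty}

\begin{theo}\label{traj}
Let Assumption \ref{hypW} hold, and fix $s\geq0$ and $u\in\e_+$. The following are equivalent.
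\begin{enumerate}[\rm(a)]
\item The trajectory $\V(\cdot,s)u$ is honest.
\item For every $t\geq s$, with $\pi$ running over the partitions of $[s,t]$,
\[
\lim_{n\to\infty}\sup_\pi\sum_i\|\W(t_i,t_{i-1})\V_n(t_{i-1},s)u\|=0.
\]
\item For every $t\geq s$, each bounded $h:[0,t]\to\e^\star$ with $\K_th=h$ satisfies $h(s)u=0$.
\item $\bP(\cdot,s)u=\V(\cdot,s)u$ for every solution $\bP$ of \eqref{duh}.
\item $\bP(\cdot,s)u=\V(\cdot,s)u$ for every substochastic propagator $\bP$ that solves \eqref{duh}.
\end{enumerate}
Honest trajectories are continuous. Moreover, $\V$ is honest if and only if $\fd$ satisfies condition {\rm(3)} of Theorem \ref{main}.
\end{theo}

\begin{proof}
By \eqref{balance} and \eqref{forward}, (a) and (b) both say that $\fd(\cdot,s)u=0$. This implies (c) and (d), by \eqref{max} applied to $h$ and to $\bP(t,\cdot)-\V(t,\cdot)$. It implies continuity by Theorem \ref{gen}(3). Taking $h=\fd(t,\cdot)$ shows that (c) implies (a). Clearly (d) implies (e), and (e) implies (a) by Proposition \ref{propdoob}.

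If $\V$ is honest, condition (3) holds with $\theta=0$. Conversely, assume (3). By the zero--one law, $\fd(b,a)=0$ whenever $[a,b]$ lies in one of the neighbourhoods $I$. By compactness, any interval $[s,t]$ can be cut into finitely many such intervals. The second identity in \eqref{harm} then gives $\fd(t,s)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The preliminary assertions, the equivalence of (1) and (2), and the assertion about (C) are in Theorem \ref{semi} and Proposition \ref{propleb}. By Lemmas \ref{lemK}(3) and \ref{lemB}, the weak-$\star$ continuous solutions of the equation in (5) are exactly the bounded solutions of $\K_th=h$. Thus Theorem \ref{traj} and Lemma \ref{lemB} show that (2), (3), (5), (6) and (7) are equivalent. They imply strong continuity by Theorem \ref{gen}(3).

Clearly (2) implies (4). Conversely, suppose that a subsequence of the functions $g_n$ of Proposition \ref{propleb} converges weakly to $g$ in $L^1((s,t),\e)$. Then $g\geq0$. Since $\V_n(r,s)u\to0$, formula \eqref{gn} gives
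\[
\int_s^r\U(r,\tau)g(\tau)\d\tau=0,\qquad s\leq r\leq t.
\]
The integrand is positive. So, for almost every $\tau$, we have $\U(r,\tau)g(\tau)=0$ for all rational $r\in(\tau,t)$. Letting $r$ decrease to $\tau$ gives $g=0$. Hence $\fd(t,s)u=\lim_n\int_s^t\Phi g_n(\tau)\d\tau=0$.
\end{proof}

\section{Counterexamples}\label{sec:ex}

In this section $\e=\ell^1$, with canonical basis $(\mathbf e_j)_{j\geq1}$.

\begin{propo}\label{ex1}
There is a pair $(\U,\B)$, satisfying Assumption \ref{hypB} and both measurability hypotheses of \cite{ALM}, for which $\V$ is honest although
\[
\int_0^2\|\B(t)\V_n(t,0)u\|\d t=\infty,\qquad n\geq1,\ u\in\e_+\setminus\{0\}.
\]
Here $\V_n(t,s)u\in\D(\B(t))$ for all $n$, all $u$ and all $t>s$.
\end{propo}

\begin{proof}
Let $\U(t,s)\mathbf e_j=e^{-j(t-s)}\mathbf e_j$, and let $p=(1/(j(j+1)))_j$, so that $\|p\|=1$. On the subspace where $\sigma(x)=\lim_jjx_j/p_j$ exists, define the positive operator
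\[
\B(t)x=\big(\Phi x+c(t)\sigma(x)\big)p,
\]
where $c(t)=|t-1|^{-1}$ for $t\neq1$ and $c(1)=0$. For $t>s$ we have $\sigma(\U(t,s)u)=0$. So $\B(t)\U(t,s)=\B_0\U(t,s)$, where $\B_0x=(\Phi x)p$ is bounded. This gives all the measurability properties. The mass inequality holds because $\int_0^\tau e^{-jr}\d r\leq1-e^{-j\tau}$. Moreover $\tB(t)=\B_0$, and \eqref{KB} gives $|\fb_n(t,s)|\leq(t-s)^{n+1}/(n+1)!$. Hence $\V$ is honest.

Let $u\in\e_+\setminus\{0\}$, $n\geq1$ and $t>s$. By \eqref{gn}, the $j$-th coordinate of $\V_n(t,s)u$ is
\[
p_j\int_s^te^{-j(t-r)}\|\V_{n-1}(r,s)u\|\d r.
\]
It is positive by induction, and $\sigma(\V_n(t,s)u)=\|\V_{n-1}(t,s)u\|$. The latter is continuous and positive in $t>s$, while $c$ is not integrable near $1$.
\end{proof}

\begin{propo}\label{ex2}
There is a formally conservative pair $(\U,\B)$, satisfying Assumption \ref{hypB}, condition {\rm(C)} and both measurability hypotheses of \cite{ALM}, for which no evolution family solves \eqref{duhB}.
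\end{propo}

\begin{proof}
Let $\tau_j=1-2^{1-j}$. Choose smooth functions $q_j\geq0$, compactly supported in $(\tau_j,\tau_{j+1})$, with $\int q_j=j\log2$. Set
\[
\U(t,s)\mathbf e_j=\exp\Big(-\int_s^tq_j\Big)\mathbf e_j,\qquad\B(t)u=\sum_jq_j(t)u_j\mathbf e_{j+1}.
\]
By dominated convergence, $\U$ is an evolution family, and Assumption \ref{hypB} holds with equality. Each $\B(t)$ is bounded, and $\B$ is norm continuous away from $t=1$. This gives the other three hypotheses.

The first $n$ coordinates of $\V_n(r,s)u$ vanish. Hence $\B(r)\V_n(r,s)u=0$ unless $\tau_{n+1}<r<1$, and so $\fd(t,s)=0$ unless $s<1\leq t$. By \eqref{max}, every solution of \eqref{duhB} agrees with $\V(t,s)$ for $t<1$.

During $[\tau_j,\tau_{j+1}]$, $\V$ moves the fraction $1-2^{-j}$ of the $j$-th coordinate to the next coordinate and changes nothing else. The $(n+1)$-th coordinate of $\V(\tau_{n+1},0)\mathbf e_1$ is therefore
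\[
\prod_{j\leq n}(1-2^{-j})\geq\prod_{j\geq1}(1-2^{-j})>0.
\]
Thus $\V(t,0)\mathbf e_1$ has no limit in $\ell^1$ as $t$ increases to $1$.
\end{proof}

\begin{nb}
In the last example, replace $\U(t,s)$ by $e^{-(t-s)}\U(t,s)$. Assumption \ref{hypB} still holds, and each $\V_n(t,s)$ is multiplied by the same factor. The integrands in \eqref{defect} concentrate at $r=1$, so $\fd(t,s)$ is multiplied by $e^{-(1-s)}$ for $s<1\leq t$, and it remains zero otherwise. The new propagator is dishonest, yet $|\fd(t,s)|<1$ for every $(t,s)\in\Delta$. The local uniformity in Theorem \ref{main}(3) is therefore needed.
\end{nb}

\section{Application to linear kinetic equations}\label{sec:app}

\subsection{The spatially homogeneous linear Boltzmann equation}

Let $\mu$ be a $\sigma$-finite Borel measure on $V\subset\R^d$. In $\e=L^1(V,\mu)$ we consider
\[
\partial_tf(t,v)+\Sigma(t,v)f(t,v)=\int_Vb(t,v,v')f(t,v')\d\mu(v').
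\]
The functions $\Sigma$ and $b$ are measurable and nonnegative, $\Sigma(\cdot,v)$ is locally integrable, and $\int_Vb(t,v',v)\d\mu(v')\leq\Sigma(t,v)$. After a change on null sets, these properties hold everywhere. Let $\U(t,s)$ be multiplication by $\exp(-\int_s^t\Sigma(r,\cdot)\d r)$, and let $\B(t)$ be the integral operator above. Assumption \ref{hypB} holds by \cite[Proposition 5.6]{ALM}.

A sufficient condition for honesty, based on detailed balance, is given in \cite[Theorem 5.9]{ALM}. We give one that is also necessary. For fixed $T>0$ and measurable $w:[0,T]\times V\to[0,\infty]$, set $\Lambda(v)=\int_0^T\Sigma(r,v)\d r$ and
\[
(\J w)(s,v)=\int_s^Te^{-\int_s^r\Sigma(\tau,v)\d\tau}\int_Vb(r,v',v)w(r,v')\d\mu(v')\d r.
\]

\begin{theo}\label{lyap}
$\V$ is honest if and only if, for every $T>0$, there is a measurable and almost everywhere finite $w:[0,T]\times V\to[0,\infty]$ such that
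\[
\J w\leq w\qquad\text{and}\qquad\lim_{m\to\infty}\inf\{w(s,v)\,;\,s\leq T,\ \Lambda(v)>m\}=\infty,
\]
with the convention $\inf\emptyset=\infty$.
\end{theo}

\begin{proof}
We have $\J1\leq1-e^{-\Lambda}$, so $\J^n1$ decreases to a function $\delta$. By \eqref{KB} and Tonelli's theorem, $\fb_n(T,s)\varphi=\int_V(\J^{n+1}1)(s,\cdot)\varphi\d\mu$. Since $\fd(T,s)\varphi$ is continuous in $s$, $\V$ is honest if and only if $\delta=0$ almost everywhere for every $T$.

Suppose that $w$ exists. Given $N$, choose $m$ such that $w\geq N$ where $\Lambda>m$. Then $1\leq w/N+e^m(1-\J1)$. Applying $\J^n$ gives
\[
\J^n1\leq w/N+e^m(\J^n1-\J^{n+1}1).
\]
Hence $\delta\leq w/N$ for all $N$, and $\delta=0$ almost everywhere.

Conversely, assume that $\delta=0$ almost everywhere, and let $\chi_m=\one_{\{\Lambda>m\}}$. The iterates of $w\mapsto\max(\chi_m,\J w)$, starting from zero, increase to a function $w_m\leq1$ with $w_m=\max(\chi_m,\J w_m)$. Iterating $w_m\leq\chi_m+\J w_m$, we find
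\[
w_m\leq\sum_{k<n}\J^k\chi_m+\J^n1.
\]
By dominated convergence, $\J^k\chi_m\to0$ pointwise as $m\to\infty$. Thus $\limsup_mw_m\leq\delta$. Fix a strictly positive integrable function $\rho$ on $[0,T]\times V$, and choose $m_j$ increasing to infinity with $\int w_{m_j}\rho\leq2^{-j}$. Then $w=\sum_jw_{m_j}$ is finite almost everywhere, $\J w\leq w$, and $w\geq j$ where $\Lambda>m_j$.
\end{proof}

\begin{nb}
This is an $L^1$ version of the drift criteria for jump processes in \cite{spieksma,zhang}. The construction of $w$ as a sum of hitting probabilities is borrowed from the theory of Markov chains. In \cite{zhang}, necessity is proved under local compactness, local boundedness and weak Feller conditions, with $w$ finite everywhere. No such condition is needed here because $w$ may be infinite on a null set.
\end{nb}

\subsection{The fragmentation equation}

In $L^1((0,\infty),x\d x)$ we consider
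\[
\partial_tf(t,x)=-a(t,x)f(t,x)+\int_x^\infty a(t,y)k(t,x,y)f(t,y)\d y,
\]
where $a$ and $k$ are measurable and nonnegative, and $\int_0^yxk(t,x,y)\d x=y$. In \cite[Section 6]{ALM}, following \cite{AB}, honesty is obtained when $a\in L^1(0,T;L^\infty(0,R))$ for all $T$ and $R$. The two norms can be interchanged.

\begin{cor}
If $x\mapsto\int_0^Ta(t,x)\d t$ is essentially bounded on $(0,R)$ for all $T,R>0$, then $\V$ is a mass preserving evolution family and is the only solution of \eqref{duhB}.
\end{cor}

\begin{proof}
This is the formally conservative case of the previous setting, with $\mathrm d\mu=x\d x$, $\Sigma=a$ and $b(t,x,y)=\one_{\{x<y\}}a(t,y)k(t,x,y)/y$. After a change on a null set, $\Lambda$ is bounded on every $(0,R)$. So $w(s,x)=x$ satisfies the growth condition of Theorem \ref{lyap}. Since $b$ vanishes for $x\geq y$, we also have $\J w\leq w$. Theorems \ref{lyap} and \ref{main} give the result.
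\end{proof}

For instance, $a(t,x)=x^{-1}\one_{\{t<x\}}$ satisfies the new hypothesis but not the earlier one.

\appendix

\section{Technical properties of $\fb_n$ and $\V_n$}\label{app}

\begin{proof}[Proof of Proposition \ref{proptech}]
Fix $u\in\e_+$.

\smallskip\noindent\emph{Step 1: formula \eqref{forward}.}
By \eqref{convb},
\[
\fb_n(t_i,s)-\fb_n(t_{i-1},s)\geq\fb_0(t_i,t_{i-1})\V_n(t_{i-1},s)\geq\Phi\W(t_i,t_{i-1})\V_n(t_{i-1},s).
\]
So every sum in \eqref{forward} is at most $\fb_n(t,s)u$. These sums increase under refinement, because for $s\leq a<b<d$
\[
\Phi\W(d,a)\leq\Phi\W(b,a)+\Phi\W(d,b)\U(b,a),\qquad\U(b,a)\V_n(a,s)\leq\V_n(b,s).
\]
For $n=0$, \eqref{forward} is the definition of $\fb_0$. Assume it for some $n$. Let $(r_j)$ be a partition of $[s,t]$ and put $x_j=\W(r_j,r_{j-1})\U(r_{j-1},s)u$. Along the partitions $\pi=(t_i)$ that refine $(r_j)$,
\[
\sum_j\fb_n(t,r_j)x_j=\lim_\pi\sum_i\Phi\W(t_i,t_{i-1})\sum_{j\,:\,r_j\leq t_{i-1}}\V_n(t_{i-1},r_j)x_j.
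\]
The inner sum is part of a Riemann sum for $\V_{n+1}(t_{i-1},s)u$, so it is dominated by that vector. The left-hand side is thus at most the supremum in \eqref{forward} for $n+1$. Taking the supremum over $(r_j)$ completes the induction.

\smallskip\noindent\emph{Step 2: continuity of $\fb_n(\cdot,s)u$.}
For $t'\geq t$, \eqref{convb} and $\fb_k\leq\ell$ give
\[
0\leq\fb_n(t',s)u-\fb_n(t,s)u\leq\ell(t',t)\sum_{k\leq n}\V_k(t,s)u.
\]
This proves right continuity. Now take a partition of $[s,t]$ with last interval $[a,t]$, and put $x=\V_n(a,s)u$. For $a<r<t$, \eqref{cocycle} gives
\[
\|\W(t,a)x\|\leq\|\W(r,a)x\|+\|\U(r,a)x\|-\|\U(t,a)x\|.
\]
The corresponding sum in \eqref{forward} is therefore at most
\[
\fb_n(r,s)u+\|\U(r,a)x\|-\|\U(t,a)x\|.
\]
Let $r$ increase to $t$ and then take the supremum over partitions. We get $\fb_n(t,s)u\leq\fb_n(t^-,s)u$, which proves left continuity.

\smallskip\noindent\emph{Step 3: continuity of $\V_n(\cdot,s)u$.}
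Let $n\geq1$ and $s\leq a\leq r$. By \eqref{step}, $\Phi\V_k\leq\fb_{k-1}$. Hence \eqref{conv} and \eqref{convb} give
\begin{align*}
\|\V_n(r,s)u-\U(r,a)\V_n(a,s)u\|&=\sum_{k=1}^n\Phi\V_k(r,a)\V_{n-k}(a,s)u\\
&\leq\fb_{n-1}(r,s)u-\fb_{n-1}(a,s)u.
\end{align*}
Given $t$, choose $a<t$ close to $t$, or $a=s$ if $t=s$. By Step 2, the right-hand side is then as small as we wish for $r$ near $t$. Since $r\mapsto\U(r,a)\V_n(a,s)u$ is continuous, $\V_n(\cdot,s)u$ is continuous at $t$.

\smallskip\noindent\emph{Step 4: joint continuity.}
By Lemma \ref{lemK}(3), $\V_{n+1}(t,s)u$ and $\fb_n(t,s)u$ are continuous in $s$ uniformly in $t$. With Steps 2 and 3, this gives joint continuity off the diagonal. Their norms are at most $\ell(t,s)u$, which gives continuity at the points of the diagonal.
\end{proof}

\end{document}
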